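\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ed}[1]{\lVert #1\rVert}

\title{Greedy Drawings of 3-Connected Planar Graphs\\ on a Polynomial-Size Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{greedy drawing} of a graph, for any two distinct vertices $x$ and $v$, some neighbor of $x$ is closer to $v$ than $x$ is, in the Euclidean distance. The coordinates of such a drawing can serve as addresses for routing without tables, provided that they are short.

Leighton and Moitra proved in 2008 that every $3$-connected planar graph has a greedy drawing. Their construction may need exponential area, and the spanning subgraphs on which it relies can require it. Whether polynomial area suffices for the graphs themselves has remained open.

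We prove that it does. Every $n$-vertex $3$-connected planar graph has a greedy drawing whose Cartesian coordinates are integers of $O(\log n)$ bits. For any fixed $\varepsilon>0$, the drawing can moreover be chosen so that a local greedy rule delivers each packet along a path at most $2+\varepsilon$ times as long as the distance from its source to its destination.
\end{abstract}

\section{Introduction}

In \emph{geographic routing}, the address of a node of a network is a point in the plane, and a node decides where to send a packet by looking only at its own address, at those of its neighbors, and at that of the destination. The most natural rule is the \emph{greedy} one: hand the packet to a neighbor that is closer to the destination. With physical positions as addresses, there may be no such neighbor. Rao \emph{et al.}~\cite{rao} therefore proposed to compute \emph{virtual} positions from the topology of the network. This leads to the notion of a \emph{greedy drawing} of a graph, which is a placement of the vertices in the plane such that, for any two distinct vertices $x$ and $v$, some neighbor $y$ of $x$ satisfies $|yv|<|xv|$. Here $|pq|$ denotes Euclidean distance.

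Papadimitriou and Ratajczak~\cite{pr} conjectured that every $3$-connected planar graph has a greedy drawing. This was proved by Leighton and Moitra~\cite{lm} and, independently, by Angelini, Frati, and Grilli~\cite{afg}. Da Lozzo, D'Angelo, and Frati~\cite{ddf} later showed that the drawing can be made planar.

These theorems do not provide usable addresses. The coordinates in~\cite{afg,lm} take $\Omega(n\log n)$ bits in the worst case~\cite{gs}, as many as a complete routing table. There is an intrinsic obstacle, too. Some trees have greedy drawings, but only of exponential area~\cite{adf}. Prutkin~\cite{prutkin} showed that the same is true of the \emph{Christmas cactuses}, the class of spanning subgraphs used in~\cite{afg,lm}. This left the following question, which is Open Problem~25 in the survey by Di Battista and Frati~\cite{survey}.

\begin{problem}
Does every $3$-connected planar graph have a greedy drawing of polynomial area in the Euclidean plane?
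\end{problem}

We answer it in the affirmative.

\begin{theorem}\label{th:main}
For every $\varepsilon>0$ there is a constant $\gamma$ such that the vertices of every $n$-vertex $3$-connected planar graph can be placed at distinct points of an $O(n^\gamma)\times O(n^\gamma)$ integer grid with the following property. For any two distinct vertices $x$ and $v$, some neighbor $y$ of $x$ satisfies
\[
|xv|-|yv|\ \ge\ \frac{|xy|}{2+\varepsilon}.
\]
In particular, the drawing is greedy.
\end{theorem}

Thus ordinary Cartesian coordinates of $O(\log n)$ bits suffice, which is optimal up to a constant factor. The inequality also controls the routes. Let each node $x$ forward a packet for $v$ to the neighbor $y$ that maximizes $(|xv|-|yv|)/|xy|$. By telescoping, the route has Euclidean length at most $2+\varepsilon$ times the distance between its ends. Our drawings may contain crossings, and we make no attempt to optimize the exponent $\gamma$, which is large.

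The proof takes two ideas from Da Lozzo \emph{et al.}~\cite{ddf}. The first is to recurse on chains of blocks drawn between a leftmost and a rightmost vertex; such decompositions go back to Barnette~\cite{barnette} and to Chen and Yu~\cite{cy}. The second is to combine two drawings by placing them far apart. Doing so multiplies the size by a constant, whereas gluing blocks into a chain only adds up their sizes. We hence obtain a polynomial bound if every block can be broken, with a \emph{bounded number} of far-apart placements, into blocks that are smaller by a constant factor. Schnyder woods achieve this when one side of the block has no edges to the rest of the graph. We create this situation by cutting off a small part of the block. That part is no longer a chain, and we draw it along three axes instead of one. The invariant that keeps these axes compatible through the recursion is stated in Theorem~\ref{th:aux}.

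\medskip\noindent{\bf Related results.} Short addresses were known in other models. Eppstein and Goodrich~\cite{eg} obtained them in the hyperbolic plane. He and Zhang~\cite{hz} and Wang and He~\cite{wh} obtained them for $3$-connected planar graphs with non-Euclidean distance functions. Closest to Theorem~\ref{th:main} is the result of Goodrich and Strash~\cite{gs}, who encode the vertices of a Euclidean greedy drawing with $O(\log n)$ bits in a purpose-built coordinate system; the drawing itself may still have exponential area.

Greedy drawings on a polynomial-size grid were known for special classes, such as the Halin graphs, for which they can even be convex~\cite{ddf2}. Schnyder woods were first applied to greedy drawings by Dhandapani~\cite{dh}, who combined them with a fixed-point theorem to draw triangulations. Alamdari \emph{et al.}~\cite{alamdari} pointed to drawings of $3$-connected planar graphs in which local routing finds short paths as a desirable goal.

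\section{Preliminaries}

Throughout the paper, $G$ is a fixed $3$-connected planar graph with a planar embedding and with vertex set $V$. We identify a set $X\subseteq V$ with the subgraph that it induces, and we write $\ed X$ for its number of edges. A \emph{neighbor} of a set is a vertex outside it that is adjacent to a vertex in it.

\medskip\noindent{\bf Chains and branches.} A \emph{block} of a connected graph is a bridge or a maximal $2$-connected subgraph; $2$-connected graphs have at least three vertices. A connected set $X$ is \emph{pinned} by $T\subseteq X$ if, for every $w\in X$, every component of $X-w$ meets $T$.

A set pinned by $\{s,t\}$ is a \emph{chain from $s$ to $t$}, and $s,t$ are its \emph{ends}. A chain is either the single vertex $s=t$, or a sequence of blocks in which consecutive blocks share a cut vertex. Each block is then itself a chain between two \emph{poles}, which are ends or cut vertices of $X$. A \emph{sub-chain} is a union of consecutive blocks, or a single end or cut vertex.

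An \emph{ear} of $X$ is a path of length at least two that meets $X$ exactly in its two end-vertices. Adding an ear to a chain yields a chain with the same ends. A connected set that is disjoint from $X$ and has two neighbors in $X$ contains the interior of an ear.

Let $X$ be connected and $s\in X$. A \emph{branch} of $(X,s)$ \emph{at} a vertex $w$ is a component of $X-w$ that does not contain $s$. We use the following facts, which can be read off the tree of blocks. Two branches are nested or disjoint. Removing disjoint branches leaves a connected set adjacent to each of them. A minimal branch at $w$ forms a block together with $w$. If $X\ne\{s\}$ and no two branches are disjoint, then $X$ is a chain from $s$ to any vertex of its minimal branch.

\medskip\noindent{\bf Regions.} A set $X$ is a \emph{region} if both $X$ and $V-X$ are non-empty and connected. An edge between $X$ and $V-X$ is a \emph{leaving edge} of $X$, and its end-vertex in $X$ is \emph{exposed} in $X$. We denote by $\partial X$ the cyclic sequence of the leaving edges around the vertex obtained by contracting $X$. The first two facts below are standard consequences of planarity, and the third follows from $3$-connectivity.

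\begin{itemize}
\item[(R1)] Let a region $X$ be partitioned into connected sets $X_0$ and $X_1$, each containing an exposed vertex of $X$. Then both are regions, the edges of $\partial X$ at $X_1$ form an interval, and $\partial X_0$ arises from $\partial X$ by replacing this interval with the edges between $X_0$ and $X_1$.
\item[(R2)] If a region $X$ is $2$-connected, then $V-X$ lies in a single face of $X$. The boundary of this face is the \emph{outer cycle} of $X$. It contains all the exposed vertices, in the order given by $\partial X$. No two disjoint paths of $X$ have end-vertices that alternate along it.
\item[(R3)] A non-empty subset of a region that contains no exposed vertex has at least three neighbors.
\end{itemize}

\noindent{\bf Geometry.} Fix $\varepsilon>0$, and choose $0<\tau\le 1/5$ so that
\[
\kappa:=\cos(\pi/3+2\tau)>\frac1{2+\varepsilon}.
\]
Let $c=1+1/\sin\tau$. A \emph{direction} is an element of $\mathbb Z_6$. A non-zero vector has \emph{heading} $i$ if it makes an angle of at most $\tau$ with $e_i=(\cos\frac{i\pi}3,\sin\frac{i\pi}3)$. A sum of vectors with heading $i$ has heading $i$.

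A \emph{drawing} of a set $X$ is a placement of its vertices, and its \emph{size} is its diameter. It is \emph{good} if, for any two distinct vertices $x,v\in X$, the vector from $x$ to $v$ has a heading and has length at least $1$, and $x$ has a neighbor $y\in X$ with
\begin{equation}\label{eq:step}
|xv|-|yv|\ge\kappa\,|xy|.
\end{equation}
A vertex $x$ is an \emph{$i$-sink} if no edge from $x$ to a vertex of $X$ has heading $i-1$, $i$, or $i+1$. It is \emph{$i$-extreme} if the vector from every other vertex to $x$ has heading $i$. By rotating or reflecting a good drawing, we can apply any map $i\mapsto k\pm i$ to the directions.

If the edge from $x$ to $y$ has heading $i-1$, $i$, or $i+1$, and the vector from $y$ to $v$ has heading $i$, then the two make an angle of at most $\pi/3+2\tau$. Projecting onto the line $yv$ shows that~\eqref{eq:step} holds. This observation gives us two ways to combine drawings.

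\begin{lemma}[Gluing]\label{le:glue}
Let $X^-$ and $X^+$ share exactly one vertex $p$ and have good drawings. Suppose that $p$ is $0$-extreme and the only $0$-sink in the first, and $3$-extreme and the only $3$-sink in the second. Translate them so that the two copies of $p$ coincide. The result is a good drawing whose size is at most the sum of the two sizes. Every non-zero vector from $X^-$ to $X^+$ has heading $0$.
\end{lemma}

\begin{proof}
A vector from $X^--p$ to $X^+-p$ is a sum of two vectors with heading $0$, so it has heading $0$ and is longer than either. A vertex $x\in X^--p$ is not a $0$-sink, so the observation gives~\eqref{eq:step} for every $v\in X^+-p$. The opposite direction is symmetric.
\end{proof}

\begin{lemma}[Joining in direction $i$]\label{le:join}
Let disjoint sets $X_0$ and $X_1$ have good drawings of sizes $d_0$ and $d_1$. Suppose that every $i$-sink of $X_0$ has a neighbor in $X_1$, and every $(i+3)$-sink of $X_1$ has a neighbor in $X_0$. Then the drawings can be translated to form a good drawing of size at most $c(d_0+d_1+1)$, in which every vector from $X_0$ to $X_1$ has heading $i$.
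\end{lemma}

\begin{proof}
Let $d=d_0+d_1$ and $\lambda=\lceil(d+1)/\sin\tau\rceil$. Make the vector from some vertex of $X_0$ to some vertex of $X_1$ equal to $\lambda e_i$. Every vector from $X_0$ to $X_1$ is within distance $d$ of $\lambda e_i$. It therefore has heading $i$ and length between $4(d+1)$ and $c(d+1)$.

Let $x\in X_0$ and $v\in X_1$. If $x$ is not an $i$-sink of $X_0$, then the observation applies. Otherwise $x$ has a neighbor $y\in X_1$, and $|xv|-|yv|\ge|xy|-2|yv|\ge|xy|/2\ge\kappa|xy|$. The opposite direction is symmetric.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

The induction runs over the following subgraphs of $G$.

\begin{definition}
A \emph{strip} $(X,s,t)$ is a region $X$ that is a chain from $s$ to $t$, with $s$ and $t$ exposed. A \emph{split} of it is a partition $(X_0,X_1)$ of $X$ such that the \emph{left part} $X_0$ is a chain from $s$ to a neighbor of $X_1$, and the \emph{right part} $X_1$ is a chain from a neighbor of $X_0$ to $t$. If $X$ is $2$-connected, its \emph{sides} are the two paths from $s$ to $t$ on its outer cycle.
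\end{definition}

By (R1), the parts of a split and the sub-chains of a strip are strips. We begin with three structural lemmas that produce splits.

\begin{lemma}\label{le:absorb}
Let $P$ and $Q$ be disjoint chains in a region $X$ that together contain all its exposed vertices. Then $X$ can be partitioned into chains $X_0\supseteq P$ and $X_1\supseteq Q$ with the same ends as $P$ and $Q$.
\end{lemma}

\begin{proof}
By (R3), a component of $X-P-Q$ has three neighbors, two of which lie in the same chain. Add an ear to that chain and repeat.
\end{proof}

If a $2$-connected strip $(X,s,t)$ has sides $P$ and $Q$, then Lemma~\ref{le:absorb} applied to $P-t$ and $Q-s$ gives a split. We call it a \emph{side split with $P$ on the left}.

\begin{lemma}\label{le:halve}
Let $N$ be a $2$-connected region with outer cycle $C$, let $q$ be an exposed vertex, and let $\Pi$ be a path in $C-q$ with exposed, possibly equal, end-vertices. One can name these end-vertices $x$ and $x'$ and partition $N$ into sets $R$ and $Z$ so that:
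\begin{itemize}
\item[(a)] $R$ is a chain from $q$ to a neighbor of $x$, and $Z$ is a chain from $x$ to a neighbor $z$ of $R$;
\item[(b)] the vertices of $C$ in $Z$ form a path of $C$ from $x$ to $z$ that begins with $\Pi$;
\item[(c)] every connected subset of $Z-\Pi$ has at most one neighbor in $R$; and
\item[(d)] some sub-chain $Z^*$ of $Z$ contains $x'$ and $z$ and satisfies $\ed{Z^*}\le\ed N/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x_1,x_2$ be the end-vertices of $\Pi$, and let $y_1,y_2$ be those of the path $C-\Pi$, where $y_i$ is next to $x_i$ on $C$. Let $C_i$ be the path from $q$ to $y_i$ in $C-\Pi$. For $i=1,2$, let $R_i\supseteq C_i$ be a maximal chain from $q$ to $y_i$ in $N-\Pi$, and let $Z_i=N-R_i$.

We first show that both partitions satisfy (a)--(c), with $x=x_i$. By maximality, $R_i$ has no ear in $N-\Pi$. This gives (c), and shows that $R_i$ meets $C_{3-i}$ in an initial path, ending at some vertex $w_i$. The rest of $C$ is a path that begins with $\Pi$ and runs from $x_i$ to a neighbor $z_i$ of $w_i$. Apply Lemma~\ref{le:absorb} to this path and to $R_i$. Since $R_i$ cannot grow, $Z_i$ is a chain from $x_i$ to $z_i$.

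If $w_i=y_{3-i}$ for some $i$, then $z_i=x_{3-i}$, and (d) holds with $Z^*=\{z_i\}$. Assume hence that $y_2\notin R_1$ and $y_1\notin R_2$, and let $R_0=R_1\cap R_2$. Let $D$ be the component of $Z_1-\Pi$ containing $y_2$ and $z_1$. By (c), its only neighbor in $N-\Pi$ is $w_1$, which lies in $R_0$. Let $p$ be the neighbor of $D$ on $\Pi$ that is closest to $x_1$.

We claim that $y_1$ and $y_2$ lie in different components of $N-R_0-p$. Otherwise, follow a path from $y_1$ to $y_2$ in this graph up to the vertex $p'$ just before it first enters $D$. Then $p'$ lies on $\Pi$, so $y_1,p,p',y_2$ occur in this order along $C$. Our path from $y_1$ to $p'$ is disjoint from a path from $p$ to $y_2$ through $D$, contrary to (R2).

By the claim, for each $i$ either $p=x_i$ or $p$ separates $x_i$ from $z_i$ in $Z_i$. Let $Z_i^*$ be the sub-chain of $Z_i$ from $p$ to $z_i$. It contains $x_{3-i}$ by (b). Further, $Z_i^*-p$ lies in the component of $N-R_0-p$ that contains $y_{3-i}$. Thus $Z_1^*$ and $Z_2^*$ share only $p$, and one of them has at most $\ed N/2$ edges.
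\end{proof}

If $\Pi$ is a single vertex $x$, then $Z^*=Z$. Hence $(R,Z)$ is a split of $(N,q,x)$ with $\ed Z\le\ed N/2$. We call this \emph{peeling off} $x$. Such a split also exists if $N$ is the single edge $qx$.

The third lemma relies on Schnyder woods~\cite{schnyder}, as extended to $3$-connected plane graphs in~\cite{dtv,felsner}. We use the following known statement. Let a $3$-connected plane graph have an outer triangle $a_1a_2a_3$. Then it has spanning trees $T_1,T_2,T_3$ with these properties, where $P_i(v)$ is the path from $v$ to $a_i$ in $T_i$, and $\{i,j,k\}=\{1,2,3\}$.

\begin{itemize}
\item[(S1)] The paths $P_1(v),P_2(v),P_3(v)$ pairwise share only $v$. They cut the triangle into three closed \emph{sectors}, whose only common point is $v$. The sector $S_i(v)$ is bounded by $P_j(v)$, $P_k(v)$, and the edge $a_ja_k$. It degenerates to that edge if $v\in\{a_j,a_k\}$.
\item[(S2)] If a vertex $u$ lies in $S_i(v)$, then $S_i(u)\subseteq S_i(v)$.
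\end{itemize}

\begin{lemma}\label{le:balance}
Let $(N,s,t)$ be a $2$-connected strip, one of whose sides has no exposed internal vertex. Then $N$ has a split in which each part has at most $\frac56\ed N$ edges.
\end{lemma}

\begin{proof}
Let $Q$ be that side and $P$ the other one. By (R3), $P$ has an internal vertex. If $st$ is an edge, then it is $Q$, since otherwise $s$ and $t$ would separate the rest of $Q$ from all the other exposed vertices, by (R2), contrary to (R3). If $st$ is not an edge, add it along $Q$. Add also a vertex $r$ adjacent to all of $P$. The resulting plane graph $N^*$ has outer triangle $a_1a_2a_3=str$. It is $3$-connected: after two vertices are deleted, what remains of the wheel formed by $P$, $st$, and $r$ is connected, and any other component would violate (R3).

Take trees as above for $N^*$. Each internal face $f$ partitions the vertices into three classes
\[
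V_i=V_i(f)=\{v: f\subseteq S_i(v)\},\qquad a_i\in V_i.
\]
Let $v'$ follow $v$ on $P_j(v)$, and let $i\neq j$. Then $v'\in S_i(v)$, so by (S2) $v'\in V_i$ implies $v\in V_i$. Hence $P_j(v)$ stays in the class of $v$ until it enters $V_j$, and then it stays in $V_j$. In particular, each class is connected.

\emph{Every face gives two splits.} Let $X$ be $V_1$ or $(V_1\cup V_3)-r$. For $v\in X$, the path $P_1(v)$ lies in $X$, so $X$ is connected. Let $D$ be a branch of $(X,s)$ at $w$, and let $v\in D$. The path $P_1(v)$ passes through $w$. Therefore $P_2(v)$ and $P_3(v)$ avoid $w$, and they leave $X$ as soon as they leave $D$. The former enters $V_2$, and the latter enters $V_3-X$, which is $V_3$ or $\{r\}$.

Suppose there were two disjoint branches $D$ and $D'$. Add a vertex $o$ in the outer face, adjacent to $s,t,r$. Then $D,D',\{o\}$ and $X-D-D',\,V_2,\,V_3-X$ would form a $K_{3,3}$-minor of a planar graph. Hence $X$ is $\{s\}$ or has a unique minimal branch, which is adjacent to $V_2$. In both cases $X$ is a chain from $s$ to a vertex adjacent in $N$ to $N-X$. The same holds with $s$ and $t$ exchanged, so
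\[
\big(V_1,\ (V_2\cup V_3)-r\big)\qquad\text{and}\qquad\big((V_1\cup V_3)-r,\ V_2\big)
\]
are splits of $N$. From now on we count only edges of $N$. If every class has at most $\frac23\ed N$ edges, then
\[
\ed{V_1\cup V_3}+\ed{V_2\cup V_3}\le\ed N+\ed{V_3}\le\tfrac53\ed N,
\]
and one of the two splits is as required.

\emph{Some face has such classes.} We argue as in Sperner's lemma. Suppose that every internal face $f$ can be given a color $i$ such that $\ed{V_i(f)}>\frac23\ed N$. Cut the outer face by rays from $a_1,a_2,a_3$. Give color $i$ to the piece $O_i$ along $a_ja_k$, and let $V_i(O_i)$ consist of all the vertices. Exactly one ray separates colors $1$ and $2$. Hence some vertex $v$ is incident to an odd number of edges and rays that separate these colors, and so to faces $f_1,f_2,f_3$ of colors $1,2,3$.

By counting, some edge lies in all three sets $V_i(f_i)$. Let $u\ne v$ be one of its end-vertices. If $f_i$ is internal, then $f_i\subseteq S_i(u)$ and so $v\in S_i(u)$. If $f_i=O_i$, then $v\in\{a_j,a_k\}\subseteq S_i(u)$. Thus $v$ lies in all three sectors of $u$, contrary to (S1).
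\end{proof}

We now turn to the drawings. In order to apply Lemma~\ref{le:join} at every level of the recursion, we must prescribe in advance where the sinks may be.

\begin{definition}
A \emph{compass} for a region $X$ is obtained as follows. Replace each edge of $\partial X$ by one or more consecutive copies, called \emph{ports}. Cut the resulting cyclic sequence into six non-empty intervals, and label them $0,1,\dots,5$ in order, in either sense of rotation. An \emph{$i$-port} is a port with label $i$, and it belongs to the end-vertex of its edge in $X$. A vertex is an \emph{$i$-corner} if it has three consecutive ports labeled $i-1,i,i+1$; it then has the only $i$-port. A drawing of $X$ \emph{obeys} the compass if, for every $i$, every $i$-sink has an $i$-port.
\end{definition}

Compasses pass to smaller regions. Let $X$ be partitioned into $X_0$ and $X_1$ as in (R1). Suppose that $X_1$ has ports labeled $i-1,i,i+1$, and $X_0$ has ports labeled $i+2,i+3,i+4$. Since the ports of each part form an interval, $X_0$ has no $i$-port and $X_1$ has no $(i+3)$-port.

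Keep the \emph{old} ports of $X_0$. Choose any edge from $X_0$ to $X_1$, and give it three \emph{new} ports, labeled $i-1,i,i+1$. Give each other edge to $X_1$ one new port, labeled $i-1$ or $i+1$ according to its position in $\partial X_0$. This is a compass for $X_0$, in which a prescribed neighbor of $X_1$ is an $i$-corner. In the same way, $X_1$ gets a compass in which a prescribed neighbor of $X_0$ is an $(i+3)$-corner. We call these the \emph{induced} compasses.

\begin{lemma}\label{le:obey}
Good drawings of $X_0$ and $X_1$ that obey the induced compasses can be joined in direction $i$, and the result obeys the compass of $X$.
\end{lemma}

\begin{proof}
The only $i$-port of $X_0$ and the only $(i+3)$-port of $X_1$ are new, so Lemma~\ref{le:join} applies. A new port of $X_0$ has a label $j\in\{i-1,i,i+1\}$, and its edge gets heading $i$. Its vertex is therefore not a $j$-sink after the join. Hence every remaining $j$-sink in $X_0$, for any $j$, has an old $j$-port. The same holds for $X_1$.
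\end{proof}

A strip $(X,s,t)$ is \emph{oriented} if it carries a compass in which $s$ is a $3$-corner and $t$ is a $0$-corner. We can now state the main technical theorem.

\begin{theorem}\label{th:aux}
There is a constant $\gamma$, depending only on $\varepsilon$, such that every oriented strip $(X,s,t)$ has a drawing of size at most $\ed X^\gamma$ with the following properties:
\begin{enumerate}
\item it is good;
\item it obeys the compass;
\item $s$ is $3$-extreme; and
\item $t$ is $0$-extreme.
\end{enumerate}
\end{theorem}

We call a drawing with Properties 1--4 a \emph{lens}, and one with Properties 1--3 a \emph{half-lens}. Property~2 is what allows joining, and Properties~3 and~4 are what allow gluing. Specifically, we have two rules.

\begin{itemize}
\item The parts of a split of an oriented strip are oriented by the induced compasses, with $i=0$. By Lemma~\ref{le:obey}, a half-lens of the left part and a lens of the right part join to form a lens.
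\item Let a cut vertex $p$ divide an oriented strip into sub-chains $X^-\ni s$ and $X^+\ni t$. Orient them by the compasses induced from the partitions $(X^-,X^+-p)$ and $(X^--p,X^+)$, respectively; only the ports at $p$ change. By Lemma~\ref{le:glue}, a lens of $X^-$ and a lens (half-lens) of $X^+$ glue to form a lens (half-lens). Here $p$ is not a sink at all, since it has edges with headings $0$ and $3$.
\end{itemize}

In an oriented strip, the ports labeled $1$ or $2$ are \emph{upper}, and those labeled $4$ or $5$ are \emph{lower}. If the strip is $2$-connected, then by (R2) its sides can be named \emph{upper} and \emph{lower} so that each contains all the vertices with ports of that kind.

We prove Theorem~\ref{th:aux} by induction on the number $m$ of edges. A single vertex is drawn as a point, and a single edge as a horizontal unit segment. If the strip has a cut vertex, we glue the two drawings given by induction. It remains to treat a $2$-connected oriented strip $K$ with $m\ge3$ edges. \emph{Until the end of the induction, we assume the theorem for all oriented strips with fewer than $m$ edges.} We also assume that $\gamma\ge2$ and
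\begin{equation}\label{eq:gamma}
c\,(5/6)^\gamma\le1/2.
\end{equation}

We first derive two further kinds of drawings from the induction hypothesis. The first has three corners instead of two.

\begin{lemma}\label{le:tripod}
Let $X$ be a region with $\ed X<m$ and with a compass. Suppose that $X$ is pinned by a $0$-corner $a_0$, a $2$-corner $a_2$, and a $4$-corner $a_4$, not necessarily distinct. Then $X$ has a good drawing of size at most $4c(2\ed X)^\gamma$ that obeys the compass.
\end{lemma}

\begin{proof}
Being pinned by three vertices, $X$ consists of a \emph{center} $N$, which is a vertex or a $2$-connected block, and three \emph{legs}. The leg of $a_i$ is a chain from $a_i$ to a vertex $g_i\in N$, and it meets $N$ and the other legs at most in $g_i$. If $N$ is a block, then $g_0,g_2,g_4$ are distinct. We prove the bound $4c\,\Phi^\gamma$ by induction on $\Phi=\ed X+\ed N$. A single vertex is trivial. Otherwise, let the leg of $a_i$ have the largest number $\ell$ of edges, so that $\Phi\le3\ell+2\ed N$. We partition $X$ into $X_0$ and $X_1$.

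Suppose that $N$ is a block. Apply Lemma~\ref{le:halve} to it, with $q=g_i$ and with $\Pi$ joining the other two vertices $g_j$. Let $X_1$ consist of $R$ and the leg of $a_i$, and let $X_0$ consist of $Z$ and the other two legs. Then $X_0$ is pinned by $z,a_{i+2},a_{i+4}$. Its center is $x'$ or a block of $Z^*$. Thus $\Phi$ drops by at least $\ell+\ed N/2$ in passing to $X_0$.

Suppose that $N$ is a vertex. Peel it off the last block of the leg of $a_i$, obtaining $(R,Z)$. Let $X_0$ consist of $Z$ and the other two legs, and let $X_1=X-X_0$. Again $X_0$ is pinned by $z,a_{i+2},a_{i+4}$. Its center is $N$, so $\Phi$ drops by at least $\ell/2$.

In both cases the value of $\Phi$ for $X_0$ is at most $5\Phi/6$, and $X_1$ is a chain from a neighbor of $X_0$ to $a_i$. The three corners provide the ports needed to induce compasses in direction $i$. Make $z$ the $i$-corner of $X_0$, and make the first end of $X_1$ its $(i+3)$-corner. Draw $X_0$ by induction on $\Phi$, draw $X_1$ as a rotated lens, and apply Lemma~\ref{le:obey}. By~\eqref{eq:gamma}, the size is at most $c\big(4c(5\Phi/6)^\gamma+\Phi^\gamma+1\big)\le4c\,\Phi^\gamma$.
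\end{proof}

The last vertex of a lens is a sink for three directions. The next lemma lets us instead distribute these directions between two groups of leaving edges.

\begin{lemma}\label{le:cap}
Let $N$ be a region with $\ed N<m$ that is an edge or is $2$-connected, and let $q$ be an exposed vertex. Suppose that the interval of $\partial N$ formed by the edges not at $q$ is divided into two non-empty intervals $A$ and $B$. Then $N$ can be partitioned into connected sets $R$ and $Z$ such that:
\begin{itemize}
\item $R$ is a chain from $q$ to a neighbor of $Z$;
\item the two consecutive edges at which $A$ and $B$ meet are incident to $Z$; and
\item $Z$ has a good drawing of size at most $4c\ed N^\gamma$ in which the $5$-sinks and $0$-sinks are incident to $A$, the $1$-sinks are incident to $B$, and the $2$-, $3$-, and $4$-sinks have neighbors in $R$.
\end{itemize}
\end{lemma}

\begin{proof}
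We use induction on $\ed N$. If $N$ is an edge, take $R=\{q\}$. Otherwise, let $\Pi$ be the path of the outer cycle that avoids $q$ and connects the two edges at which $A$ and $B$ meet. Its internal vertices are not exposed. Take $R,Z,x,x',z$ from Lemma~\ref{le:halve}. If $Z$ is a single vertex, then it is incident to $A$ and $B$ and adjacent to $R$, and we are done. Assume it is not.

By Lemma~\ref{le:halve}(b), the leaving edges of $N$ at $Z-x$ all belong to one of $A$ and $B$, and $x$ is incident to the other. Let $O$ be the set of these edges, and let $F$ be the set of edges from $Z-x$ to $R$. By (R1), $\partial Z$ consists of an interval of leaving edges of $N$ and an interval of edges to $R$. The edges at $x$ form an interval that includes both kinds. So the rest of $\partial Z$ consists of the two intervals $O$ and $F$.

We claim that, for either way of naming them $\{A',B'\}=\{O,F\}$, the set $Z$ has a good drawing of size at most $4c\ed N^\gamma$ in which the $5$- and $0$-sinks are incident to $A'$, the $1$-sinks are incident to $B'$, and only $x$ is a $2$-, $3$-, or $4$-sink.

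The claim implies the lemma. If $O\subseteq A$ and $x$ is incident to $B$, take $A'=O$ and reflect by $j\mapsto5-j$. Then $O$ receives the directions $0,5$, the set $F$ receives $4$, and $x$ receives $1,2,3$. If $O\subseteq B$ and $x$ is incident to $A$, take $A'=F$ and reflect by $j\mapsto2-j$. Then $F$ receives $2,3$, the set $O$ receives $1$, and $x$ receives $4,5,0$. Since $x$ has a neighbor in $R$, both outcomes are as required.

We now prove the claim. In each of the two cases below, $O$ and $F$ are shown to be non-empty. We can therefore give $Z$ the following compass: the ports at $x$ have labels $2,3,4$ and make $x$ a $3$-corner, the edges of $A'$ have label $5$, those of $B'$ have label $1$, and the edge of $A'$ next to $B'$ also has a $0$-port.

If $z=x'$, then $z$ is incident to both $O$ and $F$. As its leaving edges form an interval, $z$ is a $0$-corner, and a lens of $(Z,x,z)$ proves the claim.

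If $z\ne x'$, let $N'$ be the last block of $Z$ and $q'$ its first pole. By Lemma~\ref{le:halve}(d), $\ed{N'}\le\ed N/2$. The set $N'-q'$ contains $z$, so it is incident to $F$. It is also incident to $O$. Namely, if it meets $\Pi$, then it contains $x'$, by Lemma~\ref{le:halve}(b). Otherwise it has at most two neighbors in $N$, by Lemma~\ref{le:halve}(c), so it contains an exposed vertex of $N$, by (R3).

Apply induction to $N'$, $q'$, and the edges of $A'$ and $B'$ at $N'-q'$, obtaining $R'$ and $Z'$. The set $Z'$ has ports labeled $5,0,1$. Hence $Z-Z'$, which is a chain from $x$ to a neighbor of $Z'$, is oriented by an induced compass. Join a lens of $Z-Z'$ with the drawing of $Z'$ in direction $0$. As in Lemma~\ref{le:obey}, each remaining $j$-sink in $Z-Z'$ has an old $j$-port. The edges from $Z'$ to $R'$ get heading $3$, so no $2$-, $3$-, or $4$-sink remains in $Z'$. By~\eqref{eq:gamma}, the size is at most $c\big(\ed N^\gamma+4c(\ed N/2)^\gamma+1\big)\le4c\ed N^\gamma$.
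\end{proof}

We return to $K$; all the strips below are contained in it. Call a block \emph{heavy} if it has more than $5m/6$ edges. Heavy blocks are $2$-connected, and no two of them are edge-disjoint. Let
\[
\mu=(5/6)^{\gamma-1}m^\gamma\ge1.
\]
Call a drawing \emph{cheap} if its size is $O(\mu)$, where the hidden constant depends on $c$ but \emph{not on $\gamma$ or $m$}. A bounded number of joins and gluings of cheap drawings gives a cheap drawing. Our goal is a cheap lens of $K$.

An oriented strip with no heavy block has a cheap lens. Indeed, if its blocks have $m_1,m_2,\dots$ edges, then gluing their lenses gives size at most $\sum_j m_j^\gamma\le(5m/6)^{\gamma-1}m=\mu$. Likewise, an oriented strip has a cheap lens whenever its heavy block has one. The next lemma is the step that brings a heavy block into the position required by Lemma~\ref{le:balance}.

\begin{lemma}\label{le:bend}
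Let an oriented strip $(W,s,t)$ be partitioned into a chain $U$ that starts at $s$ and whose last block is heavy, and a connected set $X\ni t$. Suppose that all the ports of $W$ in $X$ have labels in $\{5,0,1\}$. Suppose also that $U-s$ has no lower port or has no upper port. Then $W$ has a cheap half-lens.
\end{lemma}

\begin{proof}
\emph{Enlarging $U$.} Let $T$ be a minimal subtree of $X$ containing all the vertices of $X$ that are exposed in $W$; these include $t$. Add ears in $W-T$ to $U$ for as long as possible, removing their vertices from $X$. The moved vertices have no ports, and the last block of $U$ stays heavy. Now every connected subset of $X-T$ has at most one neighbor in $U$. By (R3), every component of $X-T$ is adjacent to $T$, so $X$ is still connected.

Every branch $D$ of $(X,t)$ now contains an exposed vertex of $W$. Indeed, if $D$ were disjoint from $T$, it would have at most two neighbors, contrary to (R3). So $D$ meets $T$, and hence contains a leaf of $T$. Further, $D$ has a neighbor in $U$, since $W$ is pinned by $\{s,t\}$.

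\emph{Drawing $U$.} Let $H$ be the last block of $U$ and $a$ its first pole. By symmetry, assume that $U-s$ has no lower port. Read $\partial U$ from the $3$-port towards the lower ports. We see first some edges at $s$, then the edges to $X$, and then edges with upper ports. The edges at $H-a$ form an interval. This interval contains no edge at $s$, and it contains an edge to $X$, since $W$ is pinned by $\{s,t\}$. Hence its first edge leads to $X$. Let $u\in H-a$ be the end-vertex of that edge.

Regard $U$ as a chain from $s$ to $u$, oriented by the induced compass. By (R2), one side of $(H,a,u)$ has no exposed internal vertex. Lemma~\ref{le:balance} splits $H$ into two parts with no heavy block. Therefore $H$, and hence $U$, has a cheap lens.

\emph{Drawing $X$.} Note that $\ed X<m/6$. If $(X,t)$ has no two disjoint branches, then $X$ is a chain from a neighbor of $U$ to $t$. In this case $(U,X)$ is a split, and we are done.

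Otherwise, read $\partial X$ from the edge with the $0$-port. We see edges labeled $1$, then the edges to $U$, and then edges labeled $5$. The edges at a branch form an interval that avoids $t$ and includes both an edge to $U$ and a leaving edge of $W$. So it covers one of the two transitions in this list. It follows that there are exactly two minimal branches, $D_2$ and $D_4$. Apart from edges to $U$, the edges of $\partial X$ at $D_2$ are labeled $1$, and those at $D_4$ are labeled $5$.

For $j=2,4$, let $D_j$ be a branch at $q_j$. Apply Lemma~\ref{le:cap} to the block $D_j\cup\{q_j\}$, with $q=q_j$ and with $A$ being the set of edges from $D_j$ to $U$. We obtain a set $Z_j$ and a chain $R_j$ from $q_j$ to a neighbor $y_j$ of $Z_j$. Transform the drawing of $Z_2$ by $k\mapsto2-k$ and that of $Z_4$ by $k\mapsto k+4$. Their sinks are then guaranteed the following.
\begin{center}
\begin{tabular}{l|ccc}
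 & a neighbor in $U$ & a port of $W$ with that label & a neighbor in $R_j$\\\hline
sinks of $Z_2$ for & $2,3$ & $1$ & $4,5,0$\\
sinks of $Z_4$ for & $3,4$ & $5$ & $0,1,2$
\end{tabular}
\end{center}

The region $Y=X-Z_2-Z_4$ is pinned by $t,y_2,y_4$. Since $Z_2$ and $Z_4$ cover the two transitions, $\partial Y$ reads as follows from the edge with the $0$-port: edges labeled $1$, edges to $Z_2$, edges to $U$, edges to $Z_4$, edges labeled $5$. Keep the ports of $W$, make $y_j$ a $j$-corner on an edge to $Z_j$, and label the other edges $1$, $3$, or $5$ according to their position. In this compass, the ports on edges to $Z_j$ have labels in $\{j-1,j,j+1\}$, and those on edges to $U$ have label $3$. Draw $Y$ by Lemma~\ref{le:tripod}. The drawings of $Y$, $Z_2$, and $Z_4$ have size at most $4c(m/3)^\gamma\le4c\mu$, so they are cheap.

Join $Y$ with $Z_2$ in direction $2$. This is allowed, because only $y_2$ can be a $2$-sink of $Y$, and the $5$-sinks of $Z_2$ have neighbors in $R_2$. The edges from $Z_2$ to $R_2$ get heading $5$, so no $4$-, $5$-, or $0$-sink remains in $Z_2$. In particular, only $y_4$ can now be a $4$-sink, and we may join the result with $Z_4$ in direction $4$. After that, no $0$-, $1$-, or $2$-sink remains in $Z_4$. Also, a vertex of $Y$ with an edge to $Z_j$ is not a sink for $j-1$, $j$, or $j+1$.

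We have obtained a cheap good drawing of $X$ in which every $2$-, $3$-, or $4$-sink has a neighbor in $U$, and every $k$-sink with $k\in\{5,0,1\}$ has a $k$-port of $W$.

\emph{Drawing $W$.} Join $U$ with $X$ in direction $0$. No $2$-, $3$-, or $4$-sink remains in $X$. As in Lemma~\ref{le:obey}, each remaining $k$-sink in $U$ has an old $k$-port. Finally, $s$ is still $3$-extreme.
\end{proof}

It remains to reach the setting of Lemma~\ref{le:bend} with a bounded number of splits. We record two observations for this purpose.

First, consider a side split with the upper side on the left. The two edges of the outer cycle between the parts are the first and the last of the edges between them, and we put the new corners on these two edges. Consequently,
\begin{itemize}
\item[($*$)] away from the new corners, all the new ports are labeled $5$ in the left part and $2$ in the right part.
\end{itemize}

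Second, suppose that we want a cheap half-lens of an oriented strip $(W,s,t)$ that has no $4$-port outside $s$. We may assume that $W$ has a heavy block $H$. By gluing, we may also assume that $H$ is its first block; let $s$ and $b$ be the poles of $H$. Take a side split $(H_0,H_1)$ of $H$ with the upper side on the left. If neither part has a heavy block, we are done. Otherwise, let $H'$ be that block. We call this the \emph{standard setup} for $W$.

Suppose that $H'\subseteq H_0$. Let $U$ be the sub-chain of $H_0$ from $s$ up to and including $H'$. The set $W-U$ is connected, since $H_0-U$ is empty or is connected and adjacent to $b$. The set $U-s$ avoids the lower side of $H$, so it has no lower port of $W$. By Lemma~\ref{le:bend},
\begin{itemize}
\item[($**$)] if $H'\subseteq H_0$ and $W-U$ has no $2$-port of $W$, then $W$ has a cheap half-lens.
\end{itemize}

We now treat three cases, each of which uses the previous one. In {\bf Case~A}, all the ports outside $s$ point to the right.

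\begin{lemma}\label{le:A}
An oriented strip $(W,s,t)$ whose ports outside $s$ have labels in $\{5,0,1\}$ has a cheap half-lens.
\end{lemma}

\begin{proof}
Take the standard setup. If $H'\subseteq H_0$, then ($**$) applies. Suppose that $H'\subseteq H_1$, and peel off the last pole of $H'$. This gives a split $(R,Z)$ of $H'$ with $\ed Z\le m/2$. If $R$ has no heavy block, then $H'$, $H_1$, $H$, and $W$ have cheap lenses, in turn.

Otherwise, let $U$ consist of $s$, the blocks of $H_1$ before $H'$, and the blocks of $R$ up to and including the heavy one. Since $H_1$ starts at a neighbor of $s$, the set $U$ is a chain from $s$ whose last block is heavy. The set $W-U$ contains the connected set formed by $Z$, the blocks of $H_1$ after $H'$, and the blocks of $W$ after $H$. Its other vertices lie in $H_0-s$ or in $R-U$, each of which is empty or is connected and adjacent to that set. Hence $W-U$ is connected. Finally, $U-s\subseteq H_1-b$ avoids the upper side of $H$, so it has no upper port of $W$. Thus Lemma~\ref{le:bend} applies.
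\end{proof}

In {\bf Case~B}, the ports on the two sides point in opposite directions.

\begin{lemma}\label{le:B}
A $2$-connected oriented strip $(N,s,t)$ whose ports outside $\{s,t\}$ have labels in $\{2,5\}$ has a cheap lens.
\end{lemma}

\begin{proof}
Take a side split $(N_0,N_1)$ with the \emph{lower} side on the left. The ports of $N_0$ outside $s$, old or new, have labels in $\{5,0,1\}$. Those of $N_1$ outside $t$ have labels in $\{2,3,4\}$. A rotation by $\pi$, which exchanges $s$ and $t$ and adds $3$ to all the labels, exchanges the roles of the two parts. So we may assume that $N_1$ has no heavy block. Join the cheap half-lens of $N_0$ given by Lemma~\ref{le:A} with a cheap lens of $N_1$.
\end{proof}

In {\bf Case~C}, the compass is arbitrary.

\begin{lemma}\label{le:C}
The strip $K$ has a cheap lens.
\end{lemma}

\begin{proof}
Take a side split $(W,W')$ of $K$ with the upper side on the left. Then $W$ has no $4$-port outside its first end, and $W'$ has no $1$-port outside its last end. Up to a rotation by $\pi$, we may assume that $W'$ has no heavy block. It then suffices to find a cheap half-lens of $W$.

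Take the standard setup for $W$. If all the ports of $H'$ outside its poles are labeled $2$ or $5$, then $H'$ has a cheap lens by Lemma~\ref{le:B}, and hence so do $H$ and $W$. This is always the case if $H'\subseteq H_1$, because each such port is either a lower port of $W$, labeled $5$, or a new port, labeled $2$ by ($*$).

If $H'\subseteq H_0$, then each such port is either an upper port of $W$ or a new port, labeled $5$ by ($*$). So the only remaining possibility is that $H'$, and hence the sub-chain $U$ in ($**$), has a $1$-port of $W$. The ports of $W$ in $W-U$ form an interval that contains the $0$-port and avoids both this $1$-port and the $3$-port. It therefore contains no $2$-port, and ($**$) applies.
\end{proof}

By Lemma~\ref{le:C}, the strip $K$ has a lens of size at most $c'(5/6)^{\gamma-1}m^\gamma$, where $c'$ depends only on $c$. Choose $\gamma\ge2$ so that~\eqref{eq:gamma} holds and $c'(5/6)^{\gamma-1}\le1$. This completes the induction and the proof of Theorem~\ref{th:aux}.

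\medskip
We finally derive Theorem~\ref{th:main}. Let $w$ be any vertex of $G$, and let $s$ and $t$ be two of its neighbors. Since $G-w$ is $2$-connected, $(V-w,s,t)$ is a strip. Orient it by giving the edge $sw$ ports labeled $2,3,4$, the edge $tw$ ports labeled $5,0,1$, and each other edge at $w$ a port labeled $1$ or $5$, according to its position. Take the drawing given by Theorem~\ref{th:aux}. Only $t$ can be a $0$-sink in it, so we can join it with $\{w\}$ in direction $0$. This is a good drawing of $G$ of size at most $c((3n)^\gamma+1)$.

Scale the drawing by a constant $M>2$, and move each vertex to a nearest integer point. Each distance changes by less than $2$ in the rounding, so the vertices remain distinct. Let $x,y,v$ satisfy~\eqref{eq:step} before the scaling, when $|xy|\ge1$. After the rounding,
\[
\frac{|xv|-|yv|}{|xy|}\ \ge\ \frac{\kappa M-4}{M+2}\ >\ \frac1{2+\varepsilon},
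\]
provided that $M$ is large enough in terms of $\varepsilon$. This proves Theorem~\ref{th:main}.

\section{Conclusions}

We have shown that $3$-connected planar graphs have Euclidean greedy drawings on a polynomial-size grid, with routes at most $2+\varepsilon$ times as long as the distances that they cover.

Two questions remain. The first is the best possible exponent. Ours is large, since it must absorb several applications of Lemma~\ref{le:join} for each reduction of a block by a factor of $5/6$. The second, asked in~\cite{ddf2}, is whether a polynomial-size grid also suffices for \emph{planar} or convex greedy drawings. Compasses follow the cyclic order of the edges around each region, which may help. However, the edges created by a join are almost parallel, and our proof does not prevent them from crossing the drawings that they connect.

\end{document}
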